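# Concentration of the incipient giant from Harris's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous showed that, in bond percolation on arbitrary finite weighted graphs, the time at which a giant component starts to emerge is deterministic to first order. We give a short proof. Its main step is a single application of Harris's inequality, which shows that the largest component size satisfies $\mathbb E[C(t)^p]\,\mathbb E[C(2^pt)^{-p}]\le 1$. We also correct a quantifier in the original statement. That statement always holds along subsequences, but it can fail along the whole sequence. We determine exactly when it holds as printed, and prove a whole-sequence version that needs no extra hypothesis.

## 1. Introduction

Let $(V,E)$ be a finite connected graph with weights $w_e>0$. Each edge $e$ opens at an independent exponential time of rate $w_e$. Let $C(t)$ be the number of vertices in the largest open component at time $t$. For $\omega\ge1$, put
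$$X(t)=\frac{C(t)}{|V|},\qquad \theta(t)=\mathbb E X(t),\qquad T(\omega)=\inf\{t: X(t)\ge 1/\omega\}.$$
The function $\theta$ is positive, continuous and nondecreasing.

Consider a sequence of such graphs with $|V_n|\to\infty$ such that, for some $0<t_1<t_2<\infty$,
$$\theta_n(t_1)\to0,\qquad \liminf_n\theta_n(t_2)>0. \tag{H}$$
Aldous [1, Proposition 1] states that (H) implies the following.

> **(A)** There are deterministic $\tau_n\in[t_1,t_2]$ such that $T_n(\omega_n)-\tau_n\to0$ in probability, for every sequence $\omega_n\uparrow\infty$ sufficiently slowly.

As usual, "sufficiently slowly" means that $\omega_n\le\Omega_n$ for large $n$, where $\Omega_n\to\infty$ is some sequence depending on the graphs.

### Previous work

The proof in [1] is the only one I know in this generality. It starts from a martingale variance bound for hitting times of monotone Markov chains, imported from [2]. It then uses optional stopping, a uniform integrability estimate for submultiplicative laws, a coupling of two chains, and a stochastically maximal subsequential limit law.

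Sharper threshold results are known under structural assumptions, for example for expanders [4], dense graphs [5] and transitive graphs [6].

The last step of [1] establishes (A) along a subsequence of every subsequence, and then passes to the whole sequence. That passage is not valid, because the meaning of "sufficiently slowly" depends on the subsequence. In fact **the implication (H) $\Rightarrow$ (A) is false as printed**, as Theorem 2 shows. Theorem 1 proves (A) in every case in which it is true. It also gives two forms of the result that need only (H).

### Results

For $x>0$, define the deterministic time
$$\sigma_n(x)=\min\{t\in[t_1,t_2]:\theta_n(t)\ge1/x\},\qquad \min\emptyset:=t_2 .$$
It is nonincreasing in $x$.

**Theorem 1.** *Assume* (H).

**(a)** *Every subsequence has a further subsequence along which* (A) *holds, with constant $\tau_n$.*

**(b)** *Along the whole sequence,* (A) *holds with given centres $\tau_n\in[t_1,t_2]$ if and only if*
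$$\delta_k:=\limsup_{n\to\infty}|\sigma_n(k)-\tau_n|\longrightarrow0\qquad(k\to\infty,\ k\in\mathbb N). \tag{S}$$

**(c)** *Along the whole sequence, concentration always holds on arbitrarily slow and arbitrarily wide ranges of $\omega$. Precisely, take any $\Omega_n\to\infty$ and any function $F$ on $[1,\infty)$ with $F(a)\ge a$. Then there are deterministic $\tau_n\in[t_1,t_2]$ and $a_n\to\infty$, with $F(a_n)\le\Omega_n$ for large $n$, such that*
$$T_n(\omega_n)-\tau_n\to0\ \text{ in probability whenever }\ a_n\le\omega_n\le F(a_n).$$

*In each part the convergence also holds in $L^2$. In particular, $\operatorname{var}T_n(\omega_n)\to0$.*

**Theorem 2.** *There is a sequence of weighted paths, with $|V_n|=n$, that satisfies* (H) *and has the following property. For every nondecreasing $\omega_n\to\infty$ with $\omega_n\le n^{1/4}$ for large $n$, no deterministic sequence $\tau_n$ satisfies $T_n(\omega_n)-\tau_n\to0$ in probability.*

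Part (a) is what the argument of [1] establishes. The main contribution here is the simpler proof, in which Lemma 3 replaces all the Markov chain and martingale arguments. Parts (b) and (c) and Theorem 2 are, to my knowledge, new.

Apart from Markov's and Jensen's inequalities, we use one outside result.

> **Harris's inequality [8].** Under a product measure on the subsets of a finite set, any two decreasing functions $f,g$ satisfy $\mathbb E f\;\mathbb E g\le\mathbb E[fg]$.

Here "decreasing" is meant in the weak sense. We write *whp* for "with probability tending to 1".

**Credit for ideas.** The observation that one edge can at most double the largest component is also the combinatorial input in [1]. Combining positive association with a monotone likelihood ratio is a standard way to compare random-cluster measures [7]. The product form of Lemma 3 resembles Maurey's property $(\tau)$ [9]. Alon et al. [3] used the entropy method to prove a related dimension-free inequality for monotone Lipschitz functions at two different parameter values. We use no result from these works.

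## 2. The inequality

**Lemma 3.** *For every finite weighted graph and all $t,p>0$,*
$$\mathbb E\big[X(t)^p\big]\;\mathbb E\big[X(2^pt)^{-p}\big]\le1 .$$

*Proof.* Put $\lambda=2^p$. Regard $X$ as a function of the set $S$ of open edges. Let $\mathbb P_t$ be the law of $S$ at time $t$, which is a product measure, and put $L(S)=\mathbb P_t(S)/\mathbb P_{\lambda t}(S)$.

Adding a new edge $e$ to $S$ multiplies $L$ by
$$\frac{\exp(tw_e)-1}{\exp(\lambda tw_e)-1}\le\frac1\lambda ,$$
where the inequality is convexity of the exponential. The new edge merges at most two components, so it multiplies $X^p$ by a factor in $[1,\lambda]$. Hence $LX^p$ and $X^{-p}$ are both decreasing. By Harris's inequality,
$$\mathbb E_t[X^p]\;\mathbb E_{\lambda t}[X^{-p}]=\mathbb E_{\lambda t}[LX^p]\;\mathbb E_{\lambda t}[X^{-p}]\le\mathbb E_{\lambda t}[L]=1.\qquad\square$$

We have $T(\omega)\le t$ if and only if $X(t)\ge1/\omega$. So Markov's inequality and Lemma 3 give
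$$\mathbb P\big(T(\omega)\le t\big)\le\omega\,\theta(t),\qquad \mathbb P\big(T(\omega)>2^pt\big)\le\frac{1}{\omega^p\,\mathbb E[X(t)^p]}. \tag{1}$$
These bounds trap the random time between two deterministic times.

**Lemma 4.** *Assume* (H). *Let $\omega_n\to\infty$, with $\omega_n^2\,\theta_n(t_1)\le1$ for large $n$. Then for every $\varepsilon>0$, whp*
$$\sigma_n(\omega_n^2)\le T_n(\omega_n)\le\sigma_n(\log\omega_n)+\varepsilon .$$

*Proof.* By continuity, $\theta_n(\sigma_n(x))=1/x$ whenever $\theta_n(t_1)\le1/x\le\theta_n(t_2)$. For large $n$ this applies to both $x=\omega_n^2$ and $x=\log\omega_n$.

Fix $p\in(0,1]$ with $(2^p-1)t_2\le\varepsilon$. Since $X_n\le1$, we have $\mathbb E[X_n(t)^p]\ge\theta_n(t)$. By (1), the lower bound fails with probability at most $1/\omega_n$, and the upper bound fails with probability at most $(\log\omega_n)/\omega_n^p$. $\square$

## 3. Proof of concentration

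It remains only to use that $\sigma_n$ is monotone and bounded.

**(S) implies (A).** Choose integers $k_n\to\infty$ so slowly that $\sigma_n(k_n)-\tau_n\to0$ and $k_n\theta_n(t_1)\le1$. This is possible by (S) and (H). Suppose that $\omega_n\to\infty$ and that $\omega_n\le\sqrt{k_n}$ for large $n$. For each fixed $k$ and $\varepsilon$, Lemma 4 gives whp
$$\sigma_n(k_n)\le T_n(\omega_n)\le\sigma_n(k)+\varepsilon .$$
The left side is $\tau_n+o(1)$, and the right side is at most $\tau_n+\delta_k+\varepsilon+o(1)$. Since $\delta_k+\varepsilon$ can be made arbitrarily small, (A) follows. $\square$

**Part (a).** By the diagonal argument, pass to a further subsequence along which $\sigma_n(k)$ converges for every $k\in\mathbb N$. The limits are nonincreasing in $k$, so they tend to some $\tau\in[t_1,t_2]$. Thus (S), and hence (A), holds along this subsequence with $\tau_n=\tau$. $\square$

This completes the new proof of Aldous's result. The rest of the paper proves the additional assertions.

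**Part (c).** Define $x_1=1$ and $x_{i+1}=F(e^{x_i})^2$, so that $x_i\uparrow\infty$. Choose integers $k_n\to\infty$ so slowly that, for large $n$,
$$x_{2k_n}\le\min\{\Omega_n,\,1/\theta_n(t_1)\}.$$
The $k_n$ differences $\sigma_n(x_i)-\sigma_n(x_{i+1})$ with $k_n\le i<2k_n$ sum to at most $t_2$. Choose $i=i(n)$ in this range whose difference is at most $t_2/k_n$, and put
$$a_n=e^{x_i},\qquad\tau_n=\sigma_n(x_i).$$
Then $a_n\to\infty$, and $F(a_n)\le x_{i+1}\le\Omega_n$ for large $n$.

If $a_n\le\omega_n\le F(a_n)$, then $x_i\le\log\omega_n$ and $\omega_n^2\le x_{i+1}$. So for every $\varepsilon>0$, Lemma 4 gives whp
$$\tau_n-t_2/k_n\le T_n(\omega_n)\le\tau_n+\varepsilon.\qquad\square$$

**Convergence in $L^2$.** For $p\ge1$, Jensen's inequality gives $\mathbb E[X_n(t_2)^p]\ge\theta_n(t_2)^p$. If $\omega_n\to\infty$, then $\omega_n\theta_n(t_2)\ge8$ for large $n$. For such $n$, (1) with $2^p=\lambda$ gives
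$$\mathbb P\big(T_n(\omega_n)>\lambda t_2\big)\le\lambda^{-3}\qquad\text{for all }\lambda\ge2 .$$
The corresponding variables $(T_n(\omega_n)-\tau_n)^2$ are therefore uniformly integrable, so convergence in probability implies convergence in $L^2$. $\square$

## 4. Sharpness of the formulation

### The converse in Theorem 1(b)

Suppose that (A) holds with centres $\tau_n$ and bound $\Omega_n$, but that (S) fails. By decreasing $\Omega_n$, we may assume $\Omega_n^2\theta_n(t_1)\le1$.

There are $\eta>0$ and positive integers $k_1<k_2<\cdots$ with $\delta_{k_i}>\eta$. Choose $n_1<n_2<\cdots$ such that
$$|\sigma_{n_i}(k_i)-\tau_{n_i}|>\eta\qquad\text{and}\qquad\Omega_n\ge e^{k_i}\ \text{ for all }n\ge n_i .$$
Put $y_n=k_i$ for $n_i\le n<n_{i+1}$. Both (A) and Lemma 4 apply to the sequences $e^{y_n}$ and $\sqrt{y_n}$. By Lemma 4, whp
$$T_n(e^{y_n})-\eta/2\le\sigma_n(y_n)\le T_n(\sqrt{y_n}).$$
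By (A), it follows that $\limsup_n|\sigma_n(y_n)-\tau_n|\le\eta/2$. This contradicts the choice of the $n_i$, and completes the proof of Theorem 1. $\square$

### Proof of Theorem 2

We join two blocks by a single edge, as in the example of [1, §3.2]. We let the block size oscillate, so that this edge decides the value of $T_n(\omega_n)$ infinitely often.

**The graphs.** For $n\ge16$, put
$$j_n=2+n-\lfloor\sqrt n\rfloor^2,\qquad m_n=\lfloor n/j_n\rfloor .$$
Take the path $1,2,\dots,n$, with blocks $A=\{1,\dots,m_n\}$ and $B=\{m_n+1,\dots,2m_n\}$. Assign weights as follows:

- edges inside $A$ or inside $B$ have weight $\log n$;
- the *bridge* from $A$ to $B$ has weight $1$;
- all remaining edges, which form the *tail*, have weight $\frac14\log n$.

Union bounds give two facts about the configuration at time $t$.

1. Whp, all edges with $tw_e\ge\frac54\log n$ are open. The failure probability is at most $n^{-1/4}$.
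2. Whp, the edges with $tw_e\le\frac12\log n$ contain no run of $n^{2/3}$ or more consecutive open edges. The failure probability is at most $n(1-n^{-1/2})^{n^{2/3}}\le n\exp(-n^{1/6})$.

By fact 2, $C_n(1/2)\le n^{2/3}+1$ whp. By fact 1, whp every edge except possibly the bridge is open at time 5, and then $C_n(5)\ge n/2$. Hence (H) holds with $t_1=1/2$ and $t_2=5$.

**A bad subsequence.** Let $\omega_n\to\infty$ be nondecreasing, with $\omega_n\le n^{1/4}$ for large $n$. As $n$ runs from $k^2$ to $k^2+2k$, the number $j_n$ rises in unit steps from $2$ to $2k+2$. For large $k$ it starts below $\frac32\omega_n$ and ends above $\frac32\omega_n$. At the first $n$ in this range with $j_n\ge\frac32\omega_n$, we have
$$\tfrac32\omega_n\le j_n=j_{n-1}+1<\tfrac32\omega_{n-1}+1\le\tfrac32\omega_n+1 .$$
Restrict to these $n$, one for each large $k$. Then $n/\omega_n\sim\frac32m_n$. Since $n/\omega_n\ge n^{3/4}$, we also have $n^{2/3}=o(m_n)$. So eventually
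$$m_n+n^{2/3}<n/\omega_n\le2m_n. \tag{2}$$

**Failure of concentration.** By fact 1, whp each of $A$ and $B$ is connected at time $3/2$. If the bridge is also open, then $C_n(3/2)\ge2m_n$. By (2),
$$\mathbb P\big(T_n(\omega_n)\le3/2\big)\ge1-e^{-3/2}-o(1).$$

By fact 2, whp every open run in the tail at time $2$ has fewer than $n^{2/3}$ edges. If the bridge is still closed, then $C_n(2)\le m_n+n^{2/3}$. By (2),
$$\mathbb P\big(T_n(\omega_n)>2\big)\ge e^{-2}-o(1).$$

Both probabilities stay bounded away from zero along this subsequence, so no deterministic centring exists. $\square$

The example also shows that the sequence $a_n$ in Theorem 1(c) cannot always be chosen nondecreasing.
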